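\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{claim}{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\ol}{\overline}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\UT}{\operatorname{UT}}
\numberwithin{equation}{section}

\begin{document}

\title[HNN Extensions of Infinite Groups]{Criteria for HNN Extensions of Infinite Groups to be Residually $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the core criterion of Aschenbrenner and Friedl from finite $p$-groups to arbitrary pro-$p$ groups. We show that the set of primes $p$ for which an HNN extension of a finitely generated virtually nilpotent group is residually $p$ is computable, and is either finite or the set of all primes. For polycyclic groups the corresponding question contains Leopoldt's conjecture.
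\end{abstract}

\maketitle

\section{Statement of the Main Results}

Let $p$ be a prime. We use the language of \cite{AF11}. An \emph{HNN pair} $(G,\varphi)$ consists of a group $G$ and an isomorphism $\varphi\colon A\to B$ of subgroups of $G$, and its HNN extension is
\[ G^*=\langle G,t \mid t^{-1}at=\varphi(a),\ a\in A\rangle. \]
A \emph{morphism} $(G,\varphi)\to(G',\varphi')$ is a group morphism $\alpha$ with $\alpha(A)\subseteq A'$ and $\alpha\varphi=\varphi'\alpha$ on $A$. Thus, writing $c_y(x)=y^{-1}xy$, morphisms $G^*\to Y$ correspond to morphisms $(G,\varphi)\to(Y,c_y)$ with $y\in Y$.

We speak of a \emph{pro-$p$ HNN pair} if $G$ is a pro-$p$ group, $A$ and $B$ are closed, and $\varphi$ is continuous. The \emph{kernel} $K(G,\varphi)$ of such a pair is the intersection of the kernels of all continuous morphisms $(G,\varphi)\to(Y,c_y)$ with $Y$ a finite $p$-group. It is the kernel of the map from $G$ to its pro-$p$ HNN extension, and the pair is called \emph{proper} if $K(G,\varphi)=1$. For a finite $p$-group $G$, properness is equivalent to $G^*$ being residually $p$ \cite[Lemma~1.1]{AF11}.

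A \emph{central filtration} of a pro-$p$ group $G$ is a sequence $G=G_1\supseteq G_2\supseteq\cdots$ of closed normal subgroups with $[G_i,G]\subseteq G_{i+1}$ and $\bigcap_i G_i=1$. A normal subgroup $N$ is \emph{compatible} if $\varphi(A\cap N)=B\cap N$, and a filtration is compatible if its terms are. In that case each \emph{layer} $L_i=G_i/G_{i+1}$ carries an isomorphism $\varphi_i$ from the image of $A\cap G_i$ to the image of $B\cap G_i$.

For finite groups the basic result is the following counterpart of Higman's theorem on amalgams \cite{Hi64}. It is due to Chatzidakis \cite[Lemma~1.2]{Ch94}; see also Moldavanskii \cite{Mo07} and, for graphs of finite $p$-groups, Wilkes \cite{Wi18}.

\begin{theorem}\label{thm:chief}
Let $G$ be a finite $p$-group. Then $G^*$ is residually $p$ if and only if $G$ has a compatible chief series $(G_i)$ with $a^{-1}\varphi(a)\in G_{i+1}$ for all $i$ and all $a\in A\cap G_i$.
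\end{theorem}

Regarding $\varphi$ as a partial map on $G$, we define the \emph{one-sided cores}
\[ H^{\pm}(G,\varphi)=\{g\in G: \varphi^{\pm n}(g)\text{ is defined for all }n\geq0\}. \]
Their intersection is the \emph{core} of $(G,\varphi)$, studied by Raptis and Varsos \cite{RV91}. For finite $G$ the three groups coincide \cite[Lemma~2.1]{AF11}. The main result of Aschenbrenner and Friedl \cite[Theorem~1.4]{AF11} reads as follows.

\begin{theorem}\label{thm:AF}
Let $G$ be a finite $p$-group with a compatible central filtration such that each $\varphi_i$ has $p$-power order on the core of $(L_i,\varphi_i)$. Then $G^*$ is residually $p$.
\end{theorem}

Our aim is to remove the assumption that $G$ is finite, and also the need to guess a filtration. We say that a pro-$p$ HNN pair has \emph{unipotent cores} if, for both signs,
\[ \lim_{n\to\infty}\varphi^{\pm p^n}(g)=g\qquad\text{for all }g\in H^{\pm}(G,\varphi). \]
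For finite $G$ this says that $\varphi$ has $p$-power order on the core. Given any HNN pair and a normal subgroup $N$ of $G$, let $\Delta(N)$ be the normal closure in $G$ of
\[ \{a^{-1}\varphi(a): a\in A\cap N\}. \]
We call $N$ \emph{self-generating} if $\Delta(N)=N$. We also put
\[ D(N)=N^p[N,G]\Delta(N),\qquad \delta_1(G)=G,\qquad \delta_{n+1}(G)=D(\delta_n(G)). \]
For pro-$p$ pairs, $N$ is required to be closed and we take closures in these definitions. Our main theorem imposes no finiteness condition on $G$ or on the filtration.

\begin{theorem}\label{thm:main}
For a pro-$p$ HNN pair $(G,\varphi)$ the following are equivalent:
\begin{enumerate}
\item $(G,\varphi)$ is proper;
\item $G$ has a compatible central filtration all of whose layers $(L_i,\varphi_i)$ have unipotent cores;
\item $G$ has no non-trivial self-generating subgroup.
\end{enumerate}
Moreover, $K(G,\varphi)$ always equals $\bigcap_n\delta_n(G)$ and is the largest self-generating subgroup of $G$.
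\end{theorem}

Theorem~\ref{thm:AF} is the implication (2)~$\Rightarrow$~(1) for finite $G$. For finite abelian $G$, the operator $\Delta$ was introduced by Metaftsis, Tsipa and Vardakostas. They showed that $G^*$ is residually $p$ exactly when $\Delta^n(G)=1$ for some $n$, and related this to the core \cite[Proposition~3.3 and Lemma~3.4]{MTV26}. For infinite groups the core alone does not suffice.

\begin{example}
Let $G=A=\Z_p$ and $\varphi(a)=pa$. The core is trivial, yet $K(G,\varphi)=G$.
\end{example}

We turn to discrete groups. The next statement follows the filtration method of \cite{BT78,Mo07}, and its last part is in the spirit of Shirvani \cite{Sh85}. The point for us is that one explicit series can always be used.

\begin{proposition}\label{prop:discrete}
Let $(G,\varphi)$ be an HNN pair with $G$ finitely generated, and consider the conditions
\[ \textup{(a)}\ \ \bigcap_n\delta_n(G)=1,\qquad\quad
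\textup{(b)}\ \ \bigcap_nA\,\delta_n(G)=A\ \text{ and }\ \bigcap_nB\,\delta_n(G)=B. \]
\begin{enumerate}
\item Both hold if and only if $G^*$ is residually $p$ and $G$ is closed in the pro-$p$ topology of $G^*$.
\item If $A=G$ or $B=G$, then $G^*$ is residually $p$ if and only if \textup{(a)} holds.
\item If $A\neq G\neq B$ and $G$ satisfies a non-trivial law, then $G^*$ is residually $p$ if and only if \textup{(a)} and \textup{(b)} hold.
\end{enumerate}
\end{proposition}

These conditions involve infinitely many quotients of $G$. For infinite nilpotent $G$, the checkable criteria that we know of restrict the pair. For instance, they require $G$ to be abelian \cite{RV91}, or $A$ and $B$ to be central \cite{So22} or normal \cite{ST25}. Self-generating subgroups allow us to treat all pairs, and all primes at once.

\begin{theorem}\label{thm:nilpotent}
Let $(G,\varphi)$ be an HNN pair with $G$ finitely generated and virtually nilpotent. The set of primes $p$ for which $G^*$ is residually $p$ is either finite or the set of all primes. There is an algorithm which determines this set from a finite presentation of $G$, generators of $A$, and their images under $\varphi$.
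\end{theorem}

Every finite set of primes occurs; see Section~\ref{sec:heis}. The theorem also yields a result for amalgamated products and other graphs of groups.

\begin{corollary}\label{cor:graphs}
Given a prime $p$ and a finite connected graph of finitely generated virtually nilpotent groups in which no edge morphism is onto, one can decide whether the fundamental group is residually $p$.
\end{corollary}

One would like to have such an algorithm for polycyclic groups. We do not know whether it exists, but our last result shows that it would have to answer a question in transcendental number theory.

\begin{theorem}\label{thm:leopoldt}
For each number field $k$ and each prime $p$ there is an explicit HNN pair $(G,\varphi)$, with $G$ of the form $\Z^s\rtimes\Z^r$, such that $G^*$ is residually $p$ if and only if Leopoldt's conjecture holds for $k$ and $p$.
\end{theorem}

\subsection*{Conventions}
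From now on $p$-groups are finite. Subgroups of pro-$p$ groups are closed, and morphisms between pro-$p$ groups are continuous. A bar denotes closure. We write $\Z_p$ for the $p$-adic integers and $\UT_n$ for the upper unitriangular matrices.

\section{Preliminaries on the Kernel of an HNN Pair}

The operators $\Delta$ and $D$ preserve inclusions, so the series $(\delta_n(G))$ descends. The first two lemmas apply to discrete and to pro-$p$ pairs.

\begin{lemma}\label{lem:chain}
Let $G=U_1\supseteq\cdots\supseteq U_m$ be normal subgroups of $G$.
\begin{enumerate}
\item If $\Delta(U_i)\subseteq U_{i+1}$ for all $i<m$, then every $U_i$ is compatible.
\item If $D(U_i)\subseteq U_{i+1}$ for all $i<m$ and $U_m$ has finite index, then $G/U_m$ is a $p$-group whose induced HNN extension is residually $p$. In particular, $U_m$ is the kernel of a morphism $(G,\varphi)\to(Y,c_y)$ with $Y$ a $p$-group.
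\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $U_i$ is compatible, that $a\in A$, and that one of $a$, $\varphi(a)$ lies in $U_{i+1}$. Then $a\in U_i$, so $a^{-1}\varphi(a)\in U_{i+1}$, and both lie in $U_{i+1}$. This proves (1).

In (2), each $U_i/U_{i+1}$ is elementary abelian and central in $G/U_{i+1}$. Delete repetitions and refine the chain so that all its factors have order $p$. The new terms are normal, and $D$ still maps each term into the next. By (1) their images in $G/U_m$ form a chief series as in Theorem~\ref{thm:chief}.
\end{proof}

\begin{lemma}\label{lem:dies}
Every morphism $\alpha\colon(G,\varphi)\to(Y,c_y)$ with $Y$ a $p$-group is trivial on some $\delta_n(G)$.
\end{lemma}

\begin{proof}
Put $Y_1=Y$ and $Y_{n+1}=Y_n^p[Y_n,Y]$. Since $\alpha(a^{-1}\varphi(a))$ is a commutator of $\alpha(a)$ and $y$, induction gives $\alpha(\delta_n(G))\subseteq Y_n$, and $Y_n=1$ for large $n$.
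\end{proof}

\begin{proposition}\label{prop:kernel}
Let $(G,\varphi)$ be a pro-$p$ HNN pair and $K=K(G,\varphi)$. Then $K=\bigcap_n\delta_n(G)$, the group $K$ is self-generating, and $K$ contains every normal subgroup $N$ with $N\subseteq D(N)$.
\end{proposition}

\begin{proof}
If $N\subseteq D(N)$, then $N\subseteq\delta_n(G)$ for all $n$ by induction. By Lemma~\ref{lem:dies},
\begin{equation}\label{eq:incl}
N\subseteq\bigcap_n\delta_n(G)\subseteq K.
\end{equation}
Call an open normal subgroup $U$ \emph{good} if it is the last term of a chain as in Lemma~\ref{lem:chain}(2). Then $D(U)\subseteq U$ and $K\subseteq U$. If $U$ and $U'$ are good, then so is $U\cap U'$: follow a chain for $U$ by the intersections of $U$ with the terms of a chain for $U'$. Let $M$ be the intersection of all good subgroups, so that $K\subseteq M$ and $D(M)\subseteq M$.

\begin{claim}
$M=D(M)$.
\end{claim}

Let $V$ be an open normal subgroup containing $D(M)$. The set
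\[ \{g\in G: g^p\notin V\text{ or }[g,G]\not\subseteq V\}\ \cup\ \{a\in A:a^{-1}\varphi(a)\notin V\} \]
is closed and disjoint from $M$. By compactness it is disjoint from some good subgroup $U$. Then $D(U)\subseteq U\cap V$, so we may append $U\cap V$ to a chain for $U$. Hence $U\cap V$ is good and $M\subseteq V$. As $D(M)$ is the intersection of all such $V$, the claim follows.

\medskip

Taking $N=M$ in \eqref{eq:incl} gives $M=\bigcap_n\delta_n(G)=K$. Thus $K=D(K)\supseteq\Delta(K)$. In any finite quotient $Y$ of $G/\Delta(K)$ the image $K'$ of $K$ satisfies $K'=(K')^p[K',Y]$, and is therefore trivial. So $K=\Delta(K)$.
\end{proof}

\section{HNN Extensions of Finitely Generated Groups}

In this section $G$ is a finitely generated discrete group, and $G^*$ carries its pro-$p$ topology. Each $\delta_n(G)$ has finite index. By Lemmas~\ref{lem:chain} and~\ref{lem:dies}, these subgroups form a basis of neighborhoods of $1$ for the topology which $G^*$ induces on $G$. Conditions (a) and (b) therefore say that $1$, $A$ and $B$ are closed in $G$ for this topology.

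\begin{proof}[Proof of Proposition~\ref{prop:discrete}]
(1) Assume (a) and (b), and write $w\in G^*\setminus G$ as a reduced word. By (b), for large $n$ the word stays reduced in the HNN extension of $G/\delta_n(G)$. By Britton's lemma it then lies outside the finite subgroup $G/\delta_n(G)$. That HNN extension is residually $p$, so some $p$-quotient separates $w$ from $G$. Thus $G$ is closed in $G^*$, and by (a) so is the trivial subgroup. The converse follows from $A=G\cap tGt^{-1}$ and $B=G\cap t^{-1}Gt$.

(2) Consider the morphism $G^*\to\Z$ with $t\mapsto1$ and $G\to0$. Elements outside its kernel survive in a cyclic $p$-group, and every element of its kernel is conjugate into $G$.

(3) Suppose that $G^*$ is residually $p$. By (1) it suffices to show that the closure $E$ of $G$ equals $G$. Suppose not. Since $G^*$ is Hausdorff, $E$ satisfies the laws of $G$ and so has no non-abelian free subgroup. Let $v$ be the vertex of the Bass--Serre tree with stabilizer $G$. It has valency at least $4$, and $G$ fixes no edge at $v$. Hence $G$ fixes no other vertex and no end, and $E$ fixes no vertex and no end.

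A group without non-abelian free subgroups which acts on a tree without inversions fixes a vertex, fixes an end, or preserves a line \cite{PV91}. So $E$ preserves a line $\ell$, and some $h\in E$ translates $\ell$ non-trivially. As $G$ fixes the vertex of $\ell$ nearest to $v$, we have $v\in\ell$.

Let $sv$ be a neighbor of $v$ on $\ell$, where $s=gt^{\pm1}$ and $g\in G$. The group $C=G\cap sGs^{-1}$ has index $2$ in $G$, so $\ol C$ has index at most $2$ in $E$. Hence $h^2\in\ol C\subseteq sEs^{-1}$, and $h^2$ preserves $s\ell$. The only line preserved by $h^2$ is $\ell$, so $s\ell=\ell$. Then $G^*=\langle G,s\rangle$ preserves $\ell$. This is impossible, since $G^*$ is transitive on vertices and the tree is not a line.
\end{proof}

\begin{lemma}\label{lem:compare}
Suppose that $G$ embeds in its pro-$p$ completion $P$, and that $\varphi$ extends to a continuous isomorphism $\ol\varphi\colon\ol A\to\ol B$ of the closures in $P$. Let $K=K(P,\ol\varphi)$. Then for every subgroup $C$ of $G$,
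\[ \bigcap_nC\,\delta_n(G)=G\cap\ol CK. \]
\end{lemma}

\begin{proof}
For a $p$-group $Y$, the morphisms $(G,\varphi)\to(Y,c_y)$ are the restrictions of the morphisms $(P,\ol\varphi)\to(Y,c_y)$. The kernels of the latter are closed under finite intersections, so they define the topology of $P/K$. Both sides are therefore the closure of $C$ in the topology which $G^*$ induces on $G$.
\end{proof}

We will use two standard facts about finitely generated nilpotent groups; see \cite[Theorem~3.2]{Mor22} and \cite{So23}, respectively.
\begin{enumerate}
\item[(N1)] Pro-$p$ completion preserves injections and short exact sequences.
\item[(N2)] A subgroup $C$ is closed in the pro-$p$ topology if and only if its index in its isolator $\sqrt C=\{g: g^n\in C\text{ for some }n\geq1\}$ is a power of $p$. This index is always finite.
\end{enumerate}

\section{Examples}

In each example $P$ is the pro-$p$ completion of $G$ and $K=K(P,\ol\varphi)$. We use Theorem~\ref{thm:main}, whose proof in Section~\ref{sec:main} does not depend on this section.

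\subsection{The Heisenberg group}\label{sec:heis}
Let $G$ be free nilpotent of class $2$ on $x,y$, and let $z=[x,y]$. Fix $m\geq1$ and define $\varphi\colon\langle z\rangle\to\langle zx^m\rangle$ by $\varphi(z)=zx^m$. Both subgroups equal their isolators.

\begin{claim}
$G^*$ is residually $p$ if and only if $p$ divides $m$.
\end{claim}

Let $N$ be normal in $P$, and write $\ol A\cap N=\ol{\langle z^\lambda\rangle}$ with $\lambda\in\Z_p$. Then $\Delta(N)=\ol{\langle x^{m\lambda},z^{m\lambda}\rangle}$. If $p\nmid m$, then $\ol{\langle x,z\rangle}$ is self-generating, so $G\cap K\neq1$. If $p\mid m$, then $N=\Delta(N)$ forces $\lambda=0$ and $N=1$, so $K=1$. The claim follows from Proposition~\ref{prop:discrete}, Lemma~\ref{lem:compare} and (N2).

No non-trivial central subgroup of $P$ is compatible. Filtrations of infinite length are thus needed in Theorem~\ref{thm:main} even for nilpotent groups.

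\subsection{An irrational kernel}
Let $p=3$, and let $\varphi$ be an automorphism of $G=\Z^2$ with characteristic polynomial $X^2-3X-1$. Its eigenvalues lie in $\Z_3$ and are congruent to $1$ and $-1$ modulo $3$, and $K$ is the eigenline of the second. So $K\neq0$, but $G\cap K=0$ because the eigenvalues are irrational. Hence $G^*$ is residually $3$ although $(P,\ol\varphi)$ is not proper. For Theorem~\ref{thm:nilpotent} it will therefore not be enough to decide whether $K$ is trivial.

\subsection{Proof of Theorem~\ref{thm:leopoldt}}
Let $\OO$ be the ring of integers of $k$, and let $T$ be the group of units congruent to $1$ modulo $p^2\OO$. It is free abelian and has finite index in $\OO^\times$. A subscript $p$ will denote the tensor product with $\Z_p$. Leopoldt's conjecture for $k$ and $p$ asserts that the natural morphism
\[ \lambda\colon T_p\to1+p^2\OO_p \]
is injective. Let $M=\operatorname{Hom}(T,\Z)\oplus\Z$ be the group of affine functions $T\to\Z$. We let $T$ act on $\OO$ by multiplication and on $M$ by translation, and put
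\[ G=(\OO\oplus M)\rtimes T,\qquad A=T,\qquad \varphi(x)=\big(p^{-2}(x^p-1),\,0,\,x^p\big). \]
The first coordinate satisfies the cocycle identity, so $\varphi$ is an isomorphism onto a subgroup $B$. We have $P=(\OO_p\oplus M_p)\rtimes T_p$, and $\varphi$ extends to $\ol A=T_p$ by
\[ \ol\varphi(x)=\big(p^{-2}(\lambda(x)^p-1),\,0,\,x^p\big). \]
Clearly $G\cap\ol A=A$. Also $G\cap\ol B=B$, since $x\in T_p$ and $x^p\in T$ imply $x\in T$.

Suppose that $\lambda(x)=1$ for some $x\neq1$. Then $\ol\varphi(x)=x^p$. An element of a $p$-group which is conjugate to its $p$th power is trivial, so $x\in K$. Choose $\xi\in\operatorname{Hom}(T,\Z)$ whose extension to $T_p$ does not vanish at $x$. The commutator of $x$ and $\xi$ is a non-zero constant function, and it lies in $K$. Hence $K$ contains an open subgroup of the constants $\Z_p\subseteq M_p$. So $G\cap K\neq1$, and $G^*$ is not residually $p$.

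For the converse, let $Q=\OO_p\rtimes(1+p^2\OO_p)$, and put $\psi(0,x)=(p^{-2}(x^p-1),x^p)$ for $x\in1+p^2\OO_p$.

\begin{claim}
The pair $(Q,\psi)$ is proper.
\end{claim}

Put $Q_1=Q$ and $Q_i=p^{i-1}\OO_p\rtimes(1+p^i\OO_p)$ for $i\geq2$. The identity
\[ (v,x)(v',x')(v,x)^{-1}(v',x')^{-1}=\big((x-1)v'-(x'-1)v,\,1\big) \]
shows that this is a central filtration. For $i\geq2$ we identify $Q_i/Q_{i+1}$ with $(\OO/p\OO)^2$ by $(p^{i-1}v,1+p^iu)\mapsto(v,u)$. If $x=1+p^iu$, then $x^p\equiv1+p^{i+1}u$ modulo $p^{i+2}$. So $\psi(0,x)$ lies in $Q_i$ and has image $(u,0)$ in the layer. It follows that the filtration is compatible and that $\psi_i(0,u)=(u,0)$. In every layer, including the first, the domain and the image of $\psi_i$ intersect trivially. The one-sided cores are thus trivial, and Theorem~\ref{thm:main} gives the claim.

\medskip

If $\lambda$ is injective, then $(v,\xi,x)\mapsto(v,\lambda(x))$ is a morphism $(P,\ol\varphi)\to(Q,\psi)$ with kernel $M_p$. By the claim $K\subseteq M_p$. Then $\ol A\cap K=1$, so $K=\Delta(K)=1$. By Lemma~\ref{lem:compare} conditions (a) and (b) hold, and $G^*$ is residually $p$. \qed

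\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The abelian case}
In a finite abelian group, a counting argument places every self-generating subgroup inside the core \cite[Lemma~3.4]{MTV26}. This fails for infinite groups. Instead we pass to an inverse limit on which $\varphi-1$ can be inverted.

\begin{proposition}\label{prop:abelian}
An abelian pro-$p$ HNN pair $(G,\varphi)$ with unipotent cores is proper.
\end{proposition}

\begin{proof}
We write $G$ additively.

\begin{claim}
Let $\psi=\varphi^{\pm1}$, and let $N$ be a closed subgroup of the domain of $\psi$ with $\psi(N)\subseteq N$ and $(\psi-1)N=N$. Then $N=0$.
\end{claim}

Let $\chi\colon N\to\F_p$ be a morphism. Since $N\subseteq H^\pm(G,\varphi)$, the closed subgroups
\[ N_m=\{x\in N:\chi(\psi^{p^n}x-x)=0\text{ for all }n\geq m\} \]
form an ascending chain with union $N$. By Baire's theorem one of them has finite index, and so $N_m=N$ for some $m$. Then $\chi\circ(\psi-1)^{p^m}=\chi\circ(\psi^{p^m}-1)=0$. As $\psi-1$ is onto, $\chi=0$. This proves the claim.

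\medskip

By Proposition~\ref{prop:kernel} the kernel $K$ satisfies $K=(\varphi-1)(A\cap K)$. Let $X$ be the compact group of all sequences $(x_0,x_1,\dots)$ in $K$ with
\[ x_{i+1}\in A\quad\text{and}\quad(\varphi-1)x_{i+1}=x_i\qquad\text{for all }i\geq0. \]
The projection $\pi\colon X\to K$ to the coordinate $x_0$ is onto. The shift $\theta(x_0,x_1,\dots)=(x_1,x_2,\dots)$ is an endomorphism of $X$, and
\begin{equation}\label{eq:shift}
\pi\theta(X)\subseteq A,\qquad \varphi\pi\theta=\pi(1+\theta).
\end{equation}
Put $X^+=\bigcap_n\theta^nX$ and $X^-=\bigcap_n(1+\theta)^nX$. Both are $\theta$-invariant, and compactness gives $\theta X^+=X^+$ and $(1+\theta)X^-=X^-$. For $N^\pm=\pi(X^\pm)$ we obtain from \eqref{eq:shift} that
\begin{gather*}
N^+\subseteq A,\qquad\varphi(N^+)\subseteq N^+,\qquad(\varphi-1)N^+=N^+,\\
N^-\subseteq B,\qquad\varphi^{-1}(N^-)\subseteq N^-,\qquad(\varphi^{-1}-1)N^-=N^-.
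\end{gather*}
By the claim, $N^+=N^-=0$.

Now let $\chi\colon K\to\F_p$ be a morphism. Then $\chi\pi$ vanishes on $X^+$ and $X^-$. By compactness it vanishes on $\theta^nX$ and $(1+\theta)^nX$ for some $n$. The elements $\theta^n$ and $(1+\theta)^n$ generate the unit ideal of $\Z[\theta]$, so these two subgroups have sum $X$. Hence $\chi=0$, and $K=0$.
\end{proof}

\subsection{The general case}
Proposition~\ref{prop:kernel} gives the last assertion of Theorem~\ref{thm:main}, and with it the equivalence of (1) and (3).

If (1) holds, then $(\delta_n(G))$ is a central filtration. It is compatible by Lemma~\ref{lem:chain}, and in each layer the induced map is the identity on its domain. So (2) holds.

Finally, assume (2) and suppose that $N\neq1$ is self-generating. Choose $i$ maximal with $N\subseteq G_i$, and let $N'\neq1$ be the image of $N$ in $L_i$. Since $G$ acts trivially on $L_i$, the group $N'$ is topologically generated by the images of the elements $a^{-1}\varphi(a)$ with $a\in A\cap N$. Hence $N'\subseteq\Delta(N')$, where $\Delta$ now refers to $(L_i,\varphi_i)$. By Proposition~\ref{prop:kernel} we have $N'\subseteq K(L_i,\varphi_i)$, which contradicts Proposition~\ref{prop:abelian}. So (3) holds. \qed

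\section{Proof of Theorem~\ref{thm:nilpotent}}

Let $G$ be finitely generated and virtually nilpotent. We use the standard algorithms for virtually polycyclic groups \cite{BCRS91}. They decide membership in subgroups and compute presentations, indices, intersections, normal closures, the Fitting subgroup $\Fit(G)$, and torsion subgroups and isolators in nilpotent groups. One can also compute an embedding of a finitely generated torsion-free nilpotent group into some $\UT_n(\Z)$ \cite{GN02}.

We need two results on the valued field $\Q_p$ \cite{AK65,PR84}. Its first-order theory is decidable, uniformly in $p$. Its algebraic elements form an elementary substructure, so every element defined by a formula without parameters is algebraic over $\Q$. Below, \emph{definable} means defined by a formula without parameters which can be computed from the input.

\subsection{The kernel is definable}
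Let $m(G)$ be the product of $[G:\Fit(G)]$ and the order of the torsion subgroup of $\Fit(G)$.

\begin{lemma}\label{lem:fit}
$G$ is residually $p$ if and only if $m(G)$ is a power of $p$.
\end{lemma}

\begin{proof}
In a Hausdorff topological group the closure of a nilpotent normal subgroup is nilpotent and normal. So if $G$ is residually $p$, then $\Fit(G)$ is closed. Hence $G/\Fit(G)$ is a $p$-group, as is every finite subgroup of $G$. Conversely, by \cite{Gr57} a finitely generated nilpotent group whose torsion subgroup is a $p$-group is residually $p$, and this property passes to extensions with quotient a $p$-group.
\end{proof}

Fix $p$ such that $m(G)$ is a power of $p$. For large $j$ the group $F=\Fit(G)^{p^j}$ is torsion-free, and it is normal of $p$-power index in $G$. Find such a $j$, and induce a faithful unitriangular representation from $F$ to $G$. This embeds $G$ in $\GL_n(\Z)$ so that $F$ consists of block diagonal elements of $\UT_n(\Z)$, while the other elements of $G$ permute the blocks non-trivially.

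We take closures in $\GL_n(\Z_p)$. The group $\UT_n(\Z_p)$ is the pro-$p$ completion of $\UT_n(\Z)$. So by (N1), for each $C\leq G$ the group $\ol{C\cap F}$ is the pro-$p$ completion of $C\cap F$. It is open and normal in $\ol C$, with quotient the $p$-group $C/(C\cap F)$. Hence $\ol C$ is the pro-$p$ completion of $C$. In particular $\varphi$ extends to $\ol\varphi\colon\ol A\to\ol B$, and Lemma~\ref{lem:compare} applies to $P=\ol G$.

The next proof describes subgroups by tuples of $p$-adic integers, as do Grunewald, Segal and Smith \cite{GSS88}.

\begin{lemma}\label{lem:definable}
The groups $\ol C$ for $C\leq G$, the map $\ol\varphi$, and the kernel $K=K(P,\ol\varphi)$ are definable.
\end{lemma}

\begin{proof}
For $u\in\UT_n(\Z_p)$ and $\lambda\in\Z_p$, the power $u^\lambda=\sum_{i<n}\binom\lambda i(u-1)^i$ is polynomial in $u$ and $\lambda$. Consider the compact sets
\begin{equation}\label{eq:family}
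\big\{x_ju_1^{\lambda_1}\cdots u_h^{\lambda_h}: 1\leq j\leq e,\ \lambda_1,\dots,\lambda_h\in\Z_p\big\}.
\end{equation}
If the $x_j$ represent the cosets of $C\cap F$ in $C$ and the $u_i$ form a polycyclic generating sequence of $C\cap F$, then \eqref{eq:family} is $\ol C$. The same argument applies to the graph of $\varphi$ in $G\times G$, whose closure is the graph of $\ol\varphi$.

Now let $e=[G:F]$ and let $h$ be the Hirsch length of $F$. The group $\ol F$ has a central series of length $h$ with factors $\Z_p$. Intersecting with this series shows that every closed subgroup of $P$ has the form \eqref{eq:family} with $x_j\in P$ and $u_i\in\ol F$. The condition that \eqref{eq:family} is a normal subgroup of $P$ is first-order in the $x_j$ and $u_i$. We can therefore quantify over closed normal subgroups of $P$.

Such a subgroup $N$ is self-generating precisely when it is the smallest one that contains $a^{-1}\ol\varphi(a)$ for all $a\in\ol A\cap N$. This is again a first-order condition. By Theorem~\ref{thm:main}, $K$ is the union of these $N$.
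\end{proof}

\subsection{Integer points of definable cosets}

\begin{lemma}\label{lem:points}
Let $F\leq\UT_n(\Z)$, and let $Z\subseteq\ol F$ be a definable set which is empty or a left coset of a closed subgroup. Then one can compute $F\cap Z$ as a finite union of left cosets of subgroups of $F$.
\end{lemma}

\begin{proof}
We use induction on the Hirsch length of $F$. We can test whether $Z$ is empty, so assume that it is a coset of $Y=Z^{-1}Z$. Let $\pi\colon F\to\Z^d$ be the maximal torsion-free abelian quotient. Its extension $\pi\colon\ol F\to\Z_p^d$ is definable, by the first part of the proof of Lemma~\ref{lem:definable}. So we can decide whether $\pi(Z)$ lies in an affine hyperplane of $\Q_p^d$.

Suppose it does not. Then $Y$ has open image in the abelianization of the nilpotent group $\ol F$, so $Y$ is open. By testing generators we find $j$ with $F^{p^j}\subseteq Y$. Now $F\cap Z$ is a union of cosets of $F^{p^j}$, and we test one representative of each.

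Suppose it does. The tuples $(\alpha_1,\dots,\alpha_d,\alpha_0)$ such that $\sum_{i=1}^d\alpha_ix_i=\alpha_0$ on $\pi(Z)$ form a non-zero definable subspace of $\Q_p^{d+1}$. Take the first vector of its reduced echelon basis. Its entries are definable, hence algebraic, and $\alpha_i=1$ for some $i\geq1$ because $Z\neq\emptyset$. By enumeration we find an irreducible $f\in\Q[X]$ and $g_0,\dots,g_d\in\Q[X]$ of smaller degree such that, for some root $\vartheta\in\Q_p$ of $f$, we have $\alpha_i=g_i(\vartheta)$ for all $i$. Comparing constant terms, every integer point of $\pi(Z)$ satisfies
\[ \sum_{i=1}^dg_i(0)x_i=g_0(0), \]
and one coefficient on the left is $1$. After scaling, we obtain an epimorphism $\mu\colon F\to\Z$ and $c\in\Q$ with $\mu=c$ on $F\cap Z$. If $c\notin\Z$, then $F\cap Z=\emptyset$. Otherwise choose $g\in F$ with $\mu(g)=c$, and put $F'=\ker\mu$ and $Z'=\ol{F'}\cap g^{-1}Z$. Then $F\cap Z=g(F'\cap Z')$, and induction applies.
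\end{proof}

\begin{proposition}\label{prop:oneprime}
Given $(G,\varphi)$ and $p$, one can decide whether $G^*$ is residually $p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fit} we may assume that $m(G)$ is a power of $p$. Let $C$ be one of $1$, $A$, $B$. The group $\ol CK$ is closed and definable. Apply Lemma~\ref{lem:points} to the sets $\ol F\cap g^{-1}\ol CK$, where $g$ runs through a transversal of $F$ in $G$. This expresses $G\cap\ol CK$ as a finite union of cosets, and we can test whether each of them lies in $C$. By Lemma~\ref{lem:compare} we have decided (a) and (b). As $G$ satisfies a non-trivial law, Proposition~\ref{prop:discrete} completes the proof.
\end{proof}

\subsection{Varying the prime}
It remains to show that either $G^*$ is residually $p$ for all $p$, or we can compute a finite set containing all primes for which it is, and that we can tell which case occurs. Proposition~\ref{prop:oneprime} then tests the members of the finite set.

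If $m(G)>1$, then Lemma~\ref{lem:fit} leaves at most one prime. So let $G$ be torsion-free nilpotent. Put $N_1=G$, and let $N_{i+1}$ be the preimage in $N_i$ of the torsion subgroup of the abelian group
\[ N_i/[N_i,G]\Delta(N_i). \]
This makes sense because inductively $\Delta(N_{i+1})\subseteq\Delta(N_i)\subseteq N_{i+1}$. The $N_i$ are normal and computable, and the factors $N_i/N_{i+1}$ are torsion-free. So we reach an index $l$ with $N_{l+1}=N_l=:N$.

Suppose that $N\neq1$. The group $N/[N,G]\Delta(N)$ is finite. If $p$ does not divide its order, then $N=D(N)$, so $N\subseteq\bigcap_n\delta_n(G)$ and $G^*$ is not residually $p$. This leaves finitely many primes.

Suppose that $N=1$, and let $p$ be any prime. Applying (N1) to the injection $A/(A\cap N_i)\to G/N_i$ gives $\ol A\cap\ol{N_i}=\ol{A\cap N_i}$. Hence $\Delta(\ol{N_i})\subseteq\ol{N_{i+1}}$ in $P$. Since $K=\Delta(K)$, we get $K\subseteq\ol{N_i}$ for all $i$, so $K=1$ and (a) holds. If $A=G$ or $B=G$, then $G^*$ is residually $p$ for every $p$. Otherwise, by Proposition~\ref{prop:discrete}, Lemma~\ref{lem:compare} and (N2), $G^*$ is residually $p$ exactly when
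\[ [\sqrt A:A]\cdot[\sqrt B:B] \]
is a power of $p$. This holds for all primes if the product is $1$, and for at most one prime otherwise. Theorem~\ref{thm:nilpotent} is proved. \qed

\subsection{Proof of Corollary~\ref{cor:graphs}}
Let $\Gamma$ be the fundamental group and let $G_v$ be the vertex groups. Each edge $e$ gives an isomorphism $\varphi_e\colon A_e\to B_e$ between proper subgroups of the groups at its ends. Give each $G_v$ the topology induced by the pro-$p$ topology of $\Gamma$. We use Bass--Serre theory as in \cite{Se80}.

\begin{claim}
$\Gamma$ is residually $p$ if and only if the trivial subgroups and all $A_e$, $B_e$ are closed in their vertex groups.
\end{claim}

Suppose they are closed, and write $1\neq\gamma\in\Gamma$ as a reduced word. There is a morphism $\alpha$ from $\Gamma$ to a $p$-group $Y$ such that the word stays reduced and non-trivial in the graph of groups formed by the images under $\alpha$ of the vertex and edge groups. The fundamental group $\Gamma'$ of that graph of groups has a morphism to $Y$ which is injective on vertex groups, and so has free kernel. By \cite{Gr57}, $\Gamma'$ is residually $p$. Hence $\gamma$ survives in a $p$-group.

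Conversely, let $\Gamma$ be residually $p$. Let $V_1,V_2$ be the stabilizers of adjacent vertices of the Bass--Serre tree, and suppose that $C=V_1\cap V_2$ differs from $C'=V_1\cap\ol C$. The group $E=C'*_CV_2$ lies in $\ol{V_2}$, so it is virtually nilpotent. Hence $C$ has index $2$ in both factors, and $E/C$ is infinite dihedral. The subgroup $\Fit(E)$ is closed and of finite index in $E$, hence open. Therefore $C'\subseteq C\Fit(E)$. This is impossible, since a nilpotent normal subgroup of the infinite dihedral group is torsion-free. The claim follows.

\medskip

Choose a power $q>1$ of $p$ so large that the vertices and edges can be labeled by distinct elements of $\Z/q\Z$. Put
\[ S=\prod_vG_v,\qquad W=S\wr\Z/q\Z,\qquad\varphi=\prod_e\varphi_e\colon\prod_eA_e\to\prod_eB_e, \]
where $A_e$ and $B_e$ lie in the copy of $S$ labeled $e$. We show that, for the topology induced by $W^*$, the subgroup $S^q$ is open in $W$ and carries the product of the topologies of the $G_v$.

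The copies of $S$ are conjugate in $W$. So on any fixed copy, every $\varphi_e$ is realized by a conjugation in $W^*$. Conjugating successively along a maximal tree, we get a morphism $\Gamma\to W^*$ which on each $G_v$ is conjugate to the inclusion. Thus the inclusions are continuous.

In the other direction, let $\alpha\colon\Gamma\to Y$ be a morphism to a $p$-group. Define $\sigma\colon S\to Y'=Y\wr\Z/q\Z$ by placing $\alpha(G_v)$ in the coordinate $v$. For each edge there is $y_e\in Y'$ with $\sigma\varphi_e=c_{y_e}\sigma$ on $A_e$. Let $y\in(Y')^q$ have entry $y_e$ in the coordinate $e$. Then $\sigma$ induces a morphism $(W,\varphi)\to(Y'\wr\Z/q\Z,c_y)$, whose kernel is the product of all copies of the groups $G_v\cap\ker\alpha$. This proves our assertion about the topology.

The condition in the claim is therefore equivalent to (a) and (b) for $(W,\varphi)$. By Proposition~\ref{prop:discrete}(3), $\Gamma$ is residually $p$ if and only if $W^*$ is. Since $W$ is finitely generated and virtually nilpotent, Proposition~\ref{prop:oneprime} applies. \qed

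\end{document}
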